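\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Prb}{\mathsf{P}}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{An Ore-type theorem for perfect matchings in $r$-partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Split the parts of a balanced $r$-partite $r$-graph into two groups. Aharoni, Georgakopoulos and Spr\"ussel conjectured that there is a perfect matching whenever the normalized degrees of the two pieces of every non-edge add up to more than $1$. We show that, for parts of large size $n$, this is true if and only if each group has at most two parts. For every other split the correct threshold is $1+\Theta(n^{-3/2})$, with constants that do not depend on $r$.
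\end{abstract}

\section{Introduction}

We identify an $r$-partite $r$-graph with parts of size $n$ with a family $H\subset[n]^r$, where $[n]=\{1,\ldots,n\}$. Two tuples are \emph{disjoint} if they differ in every coordinate, and a \emph{perfect matching} consists of $n$ pairwise disjoint tuples. Write $r=a+b$ with $a,b\ge1$, and put $X=[n]^a$, $Y=[n]^b$. Then $H$ is also a bipartite graph between $X$ and $Y$. For $x\in X$, let $N(x)\subset Y$ be its neighbourhood and let $d(x)=|N(x)|/|Y|$ be its \emph{degree}. Define $N(y)$ and $d(y)$ for $y\in Y$ in the same way, and put
$$\sigma(H)=\min\{d(x)+d(y):\ (x,y)\notin H\},$$
with $\sigma(H)=\infty$ if $H$ is complete. For $r=2$, Hall's theorem gives a perfect matching as soon as $\sigma(H)\ge1$. Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} proved that for every $r$ this inequality gives a perfect \emph{fractional} matching, and they proposed the following integral version.

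\begin{conj}\label{conj1}
If $\sigma(H)>1$, then $H$ has a perfect matching.
\end{conj}

It appears in \cite[Section 3]{AGS} as the stronger form of a conjecture in which one assumes $d(x)>1/2$ and $d(y)\ge1/2$ for all $x,y$. The inequality has to be strict, by a parity construction of the kind used in \cite{KO}. For even $n$ and $r\ge3$, mark $n/2$ values in one coordinate of $X$, $n/2$ values in one coordinate of $Y$, and one value in a third coordinate. The tuples with an even number of marked entries form a family with all degrees equal to $1/2$ and no perfect matching.

The closest earlier result is due to Pikhurko \cite{P}. For fixed $r$ and large $n$, he found a perfect matching under the assumption $\min_x d(x)+\min_y d(y)\ge1+C_r\sqrt{(\log n)/n}$. We settle Conjecture~\ref{conj1} for all large $n$ and all $a,b$, and we find the order of the error term that it needs.

\begin{thm}\label{thm1}
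There are absolute constants $C$ and $n_0$ such that $H$ has a perfect matching in each of the following cases:
\begin{enumerate}
\item[(i)] $\sigma(H)\ge1+Cn^{-3/2}$;
\item[(ii)] $\sigma(H)>1$, $\max\{a,b\}\le2$ and $n\ge n_0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Let $\max\{a,b\}\ge3$. Then Conjecture~\ref{conj1} fails for $n=15$. Moreover, for every $n$ larger than an absolute constant there is a family $H$ with $\sigma(H)\ge1+\frac1{30}n^{-3/2}$ and no perfect matching.
\end{thm}

In Theorem~\ref{thm1}(i) the uniformity $r$ may be arbitrarily large in terms of $n$. We do not compute $C$ or $n_0$.

Our proof is built on the method with which Kiselev and Kupavskii \cite{KK} proved the Aharoni--Howard conjecture for large matchings, and which goes back to Frankl and Kupavskii \cite{FK}. One restricts the problem to a random perfect matching, where Hall's theorem applies. The intersection of any family with that matching is concentrated, with a bound that does not depend on the number of coordinates. This leaves few ways for Hall's condition to fail, and these are then played against exact expectations. Random matchings were used for degree conditions already in \cite{KO,P}.

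Concentration alone gives an error term of order $\sqrt{(\log n)/n}$. To go further, we use it to split $H$ into two nearly complete blocks. It then remains to find matchings of $X$ and $Y$ that meet these blocks in the same proportions, or that contain enough edges between the blocks to repair the difference. The main new tool is Lemma~\ref{insert}. It says that a member of any family of density much larger than $n^{-3/2}$ can be inserted into a typical perfect matching by changing only two tuples. This is the source of the exponent $3/2$.

Other degree conditions for partite hypergraphs are better understood. K\"uhn and Osthus \cite{KO} found the asymptotic codegree threshold for perfect matchings. It was sharpened in \cite{AGS}, and Lu, Wang and Yu \cite{LWY} described the extremal examples; see \cite{HLWY} for more recent work on partite hypergraphs. A different Ore-type condition, in which one sums the $r$ vertex degrees of a non-edge of a non-partite hypergraph, is studied in \cite{BPR,GKLY,WX}.

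Section~\ref{sec2} collects what we need about random matchings. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec3} and~\ref{sec4}.

\section{Intersections with a random matching}\label{sec2}

Throughout, $n$ is large and all implicit constants are absolute. The uniform probability measure on $[n]^k$ is denoted by $\mu$, and for a function $\varphi$ on $[n]^k$ we write $\E\varphi$ for its mean. Perfect matchings $\MM=(x_1,\ldots,x_n)$ of $[n]^k$ are ordered, and the $x_i$ are called their \emph{rows}. Each coordinate of $\MM$ is a permutation of $[n]$. In a \emph{random} perfect matching these $k$ permutations are uniform and independent.

We start with the spectral calculation behind \cite{KK}, which is also familiar from Latin hypercube sampling \cite{S}. For $h\colon[n]^k\to\mathbb R$, write $h=h_0+\ldots+h_k$, where $h_d$ is the orthogonal projection of $h$ to the span of the products of $d$ mean-zero functions of distinct coordinates. Note that
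\begin{equation}\label{level1}
\sum_{x\in\MM}h_1(x)=0\qquad\text{for every perfect matching }\MM.
\end{equation}
Suppose that $x,x'\in[n]^k$ are chosen independently in each coordinate, as a uniform pair of equal values with probability $q$ and as a uniform pair of distinct values otherwise. In one coordinate, the transition operator multiplies mean-zero functions by $\rho=\frac{qn-1}{n-1}$. Hence
\begin{equation}\label{spec}
\E[h(x)h(x')]=\sum_{d=0}^k\rho^d\,\E h_d^2.
\end{equation}
Two different rows of a random perfect matching correspond to $q=0$ and $\rho=-\frac1{n-1}$.

The only nonstandard result that we quote is an inequality of Carlen, Lieb and Loss \cite{CLL}.

\begin{thm}\label{cll}
If $\varphi_1,\ldots,\varphi_n\colon[n]\to[0,\infty)$ and $\pi$ is a uniformly random permutation of $[n]$, then $\E\prod_i\varphi_i(\pi(i))\le\prod_i(\E\varphi_i^2)^{1/2}$.
\end{thm}

\subsection{The concentration}

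Inequality \eqref{tail} below has the same shape as the concentration inequality of \cite{KK}. We need it for bounded functions, and we also need \eqref{prod}, so we derive both from Theorem~\ref{cll}. For $k=1$, this route to concentration is taken in \cite{E}.

\begin{prop}\label{conc}
Let $\MM$ be a random perfect matching of $[n]^k$. For every $\varphi\colon[n]^k\to[0,\infty)$ we have
\begin{equation}\label{prod}
\E\prod_{x\in\MM}\varphi(x)\le(\E\varphi^2)^{n/2}.
\end{equation}
For every $G\subset[n]^k$ we have
\begin{equation}\label{miss}
\Prb[\MM\cap G=\emptyset]\le e^{-n\mu(G)/2}.
\end{equation}
If $0\le\varphi\le1$, $m=n\E\varphi$ and $z>0$, then
\begin{equation}\label{tail}
\Prb\Big[\Big|\sum_{x\in\MM}\varphi(x)-m\Big|\ge z\Big]\le2\exp\Big(-\frac{z^2}{4m+2z}\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix the first $k-1$ permutations and apply Theorem~\ref{cll} to the last one. This replaces $\varphi$ by the function $x\mapsto(\frac1n\sum_v\varphi(x,v)^2)^{1/2}$ on $[n]^{k-1}$, which has the same mean square. So \eqref{prod} follows by induction. The indicator of the complement of $G$ gives \eqref{miss}.

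For $0\le\varphi\le1$ and real $t$ we have $e^{2t\varphi}\le1+(e^{2t}-1)\varphi$. Thus \eqref{prod} gives
$$\E\exp\Big(t\sum_{x\in\MM}\varphi(x)\Big)\le\exp\Big(\frac m2(e^{2t}-1)\Big).$$
The right-hand side is the moment generating function of twice a Poisson variable with mean $m/2$, and the usual Chernoff bound yields \eqref{tail}.
\end{proof}

The next lemma shows that both sides of the mean are reached with constant probability. Its proof uses the classical stopping argument of Ottaviani and Hoffmann-J{\o}rgensen.

\begin{lem}\label{sides}
There is an absolute constant $c\in(0,1)$ with the following property. Let $\MM,\MM'$ be independent random perfect matchings of $X,Y$. Let $G\subset X$, $G'\subset Y$ and $\Delta=|\MM\cap G|-|\MM'\cap G'|$. If $\Var\,\Delta\ge1/2$, then $\Prb[\Delta>\E\Delta]\ge c$ and $\Prb[\Delta<\E\Delta]\ge c$.
\end{lem}

\begin{proof}
Let $h$ be the indicator of $G$. Put $g=h-h_0-h_1$, $v=\E g^2$ and $\xi=|\MM\cap G|$. By \eqref{level1}, $\xi-\E\xi=\sum_{x\in\MM}g(x)$. Hence \eqref{spec} gives
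$$\Var\,\xi\ge nv-\frac{n(n-1)}{(n-1)^2}\,v\ge\frac{nv}2.$$

We claim that $\E[g^2e^{2|g|}]=O(v)$. At a uniform point of $X$, the function $h_1$ is a sum of independent mean-zero terms, one for each coordinate. The terms are bounded by $1$ in absolute value and have total variance at most $1/4$. Also, $|g+h_1|\le1$. Let $A$ be the event that some partial sum exceeds $3$ in absolute value, and condition on the coordinates up to the first such partial sum. That sum has absolute value at most $4$. The sum $S$ of the remaining terms satisfies $\Prb[|S|\le1]\ge3/4$ and $\E e^{3|S|}=O(1)$. If $|S|\le1$, then $|h_1|>2$ and $|g|>1$. Consequently,
$$\tfrac34\Prb[A]\le\Prb[|g|>1]\le v\qquad\text{and}\qquad\E[g^2e^{2|g|}\mid A]=O(1).$$
Outside $A$ we have $|g|\le4$, and the claim follows.

For $|t|\le1$, the claim gives $\E e^{2tg}\le1+2t^2\E[g^2e^{2|g|}]=1+O(t^2v)$. By \eqref{prod}, $\E e^{t(\xi-\E\xi)}\le\exp(O(t^2\Var\,\xi))$. The same holds for $|\MM'\cap G'|$ and, by independence, for $\Delta$. Therefore $Z=(\Delta-\E\Delta)/\sqrt{2\Var\,\Delta}$ satisfies $\E e^{\pm Z}=O(1)$, and so $\E Z^4=O(1)$. Since $\E Z^2=1/2$, H\"older's inequality bounds $\E|Z|$ below by a positive constant. Finally,
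$$\tfrac12\E|Z|=\E\max\{Z,0\}\le\big(\Prb[Z>0]\cdot\E Z^2\big)^{1/2},$$
and the same applies to $-Z$.
\end{proof}

For very small families, \eqref{tail} says little. In that range we prescribe the intersection exactly.

\begin{lem}\label{rare}
Let $0\le m\le2n^{1/10}$ be an integer. Let $G,N_1,\ldots,N_m\subset[n]^k$ satisfy $n\mu(G)\le m+\frac23$, and $G\subset N_j$, $n\mu(N_j)\ge m-\frac23$ for all $j$. With probability at least $n^{-3m-3}$, a random perfect matching has $m$ distinct rows that lie in $N_1,\ldots,N_m$, respectively, and no other row in $G$.
\end{lem}

\begin{proof}
Removing tuples outside $G$, we may assume that $n\mu(N_j)\le m+1$. Divide the row indices into $B=\lceil\sqrt n\rceil$ nonempty groups of sizes $\ell_i\le2\sqrt n$. Let $\BB$ record, for each group and each coordinate, the set of values used by that group. Given $\BB$, the groups are independent.

Let $F$ be one of $G,N_1,\ldots,N_m$, let $h$ be its indicator, and let $\xi_i$ be the number of rows of group $i$ in $F$. Take two copies of the matching that are independent given $\BB$. A row of group $i$ in the first copy and a row of group $i'$ in the second are distributed as in \eqref{spec}, with $q=1/\ell_i$ if $i=i'$ and $q=0$ otherwise. Denote the corresponding value of $\rho$ by $\rho_{ii'}$, so that $0\le\rho_{ii}\le1/\ell_i$. The level $d=1$ contributes nothing by \eqref{level1}, and we get
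$$\Var\,\E\Big[\sum_i\xi_i\,\Big|\,\BB\Big]=\sum_{d\ge2}\E h_d^2\sum_{i,i'}\ell_i\ell_{i'}\rho_{ii'}^d\le(B+2)\mu(F)=O\Big(\frac{m+1}{\sqrt n}\Big).$$
Using \eqref{spec} once more,
$$\E\sum_i\xi_i(\xi_i-1)\le2n^{3/2}\Big(\mu(F)^2+\frac{\mu(F)}{(n-1)^2}\Big)=O\Big(\frac{(m+1)^2}{\sqrt n}\Big).$$
By the inequalities of Chebyshev and Markov, with probability $1-O((m+1)^3/\sqrt n)\ge1/2$ all $m+1$ sets $F$ satisfy
$$\Big|\E\Big[\sum_i\xi_i\,\Big|\,\BB\Big]-n\mu(F)\Big|\le\frac1{10},\qquad\E\Big[\sum_i\xi_i(\xi_i-1)\,\Big|\,\BB\Big]\le\frac1{10}.$$
We condition on such a value of $\BB$.

The indicator of $\xi_i=1$ is at least $\xi_i-\xi_i(\xi_i-1)$. So for $F=N_j$ we have $\sum_i\Prb[\xi_i=1]\ge m-\frac{13}{15}$. Hence at least $m$ groups have exactly one row in $N_j$ with probability at least $1/n$. Call them \emph{suitable} for $j$.

Let $\pi_i$ be the probability that group $i$ has a row in $G$. Then $\sum_i\pi_i\le m+\frac{23}{30}$. Thus the number $f$ of groups with $\pi_i>1-1/n$ is at most $m$. Each of these groups has exactly one row in $G$ with probability at least $1/2$. Assign them to the indices $1,\ldots,f$, and greedily assign further distinct suitable groups to $j=f+1,\ldots,m$.

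Now require that each of the first $f$ groups has exactly one row in $G$, that the group assigned to $j>f$ has exactly one row in $N_j$, and that the other groups avoid $G$. Since $G\subset N_j$, this implies the conclusion. We have $1-\pi\ge n^{-2\pi}$ for $0\le\pi\le1-1/n$, so these requirements hold with conditional probability at least $n^{-m}\cdot n^{-2(m+1)}$.
\end{proof}

\subsection{Changing two rows}

\begin{lem}\label{path}
Let $\Delta$ be an integer-valued function of a pair of perfect matchings of $X$ and $Y$. Suppose that $\Delta$ changes by at most $2$ when two rows of one matching are changed. Then, for independent random matchings,
$$\Prb\big[\Delta\in\{0,1\}\big]\ge n^{-2}\,\Prb[\Delta\le1]\,\Prb[\Delta\ge0].$$
\end{lem}

\begin{proof}
Take two independent pairs of matchings. In each coordinate, write the second permutation as $\pi\tau$, where $\pi$ is the first one. Then $\tau$ is independent of $\pi$. List the transpositions $(i\ i')$, $i<i'$, in lexicographic order. By selection sort, $\tau$ is the product of a subsequence of this list, which we choose as a function of $\tau$.

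Run through the list for $X$ and then for $Y$, applying each transposition in those coordinates that use it. This leads from the first pair to the second through at most $n^2$ pairs, counting the endpoints. Each step changes at most two rows of one matching. Each pair on the way is uniformly distributed, because the partial products are independent of the initial permutations. If $\Delta\le1$ at the start and $\Delta\ge0$ at the end, then $\Delta\in\{0,1\}$ somewhere on the way. The union bound finishes the proof.
\end{proof}

An \emph{insertion map} for $U\subset[n]^k$ is a map $\Phi$ from some set of perfect matchings to perfect matchings with two properties. First, every matching has at most $n^2$ preimages. Second, for every $\MM$ in the domain there are indices $i,i'$, possibly equal, such that $\Phi(\MM)$ agrees with $\MM$ outside rows $i,i'$ and its $i$-th row lies in $U$.

\begin{lem}\label{insert}
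If $\lambda>0$ and $\mu(U)>2(\lambda/n)^{3/2}$, then $U$ has an insertion map whose domain has probability at least $1-2e^{-\lambda/2}$. If $k=2$, then every nonempty $U$ has an insertion map defined everywhere.
\end{lem}

\begin{proof}
For $k=2$, fix $(v,w)\in U$. Take the row with first entry $v$ and the row with second entry $w$, and exchange their second entries.

In general, put $\theta=\lambda/n<1$. For a prefix $w\in[n]^j$, $0\le j\le k$, let $[w]$ be the set of tuples that begin with $w$, and let $D(w)$ be the density of $U$ in $[w]$. Call $w$ \emph{rich} if $D(w)\ge\theta$. Call $w$ a \emph{pivot} if it is not rich but has an extension $wv$ by one symbol with $D(wv)>\sqrt\theta$. Call $w$ \emph{terminal} if it is rich or a pivot, while none of its proper initial segments is either.

The sets $[w]$ with $w$ terminal are disjoint. They cover $U$, since every member of $U$ is rich. Let $P$ and $Q$ be the unions of those that come from rich prefixes and from pivots, respectively. If the empty prefix is rich, then $\mu(P)=1$. Otherwise, every rich terminal prefix has $D(w)\le\sqrt\theta$, because its parent is neither rich nor a pivot. Then
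$$2\theta^{3/2}<\mu(U)\le\sqrt\theta\,\mu(P)+\theta\,\mu(Q).$$
In any case, $\mu(P)\ge\theta$ or $\mu(Q)\ge\sqrt\theta$.

Suppose that $\mu(P)\ge\theta$. Reveal the coordinates of $\MM$ one at a time. Stop at the first $j$ for which some row $i$ has a rich terminal prefix $w$ of length $j$. By \eqref{miss}, we stop with probability at least $1-e^{-\lambda/2}$. If $j=k$, then row $i$ is already in $U$. Otherwise, the remaining coordinates form a random perfect matching of $[n]^{k-j}$, and the suffixes that complete $w$ to a member of $U$ have density at least $\theta$. By \eqref{miss}, with probability at least $1-e^{-\lambda/2}$ some row $i'$ has such a suffix. Exchange the suffixes of rows $i$ and $i'$.

Suppose that $\mu(Q)\ge\sqrt\theta$. For each terminal pivot $w$, fix $v_w$ with $D(wv_w)>\sqrt\theta$. Consider the tuples of $[w]$ that fall into $U$ when the entry following $w$ is replaced by $v_w$. Over all terminal pivots, these tuples have measure at least $\sqrt\theta\,\mu(Q)\ge\theta$. By \eqref{miss}, with probability at least $1-e^{-\lambda/2}$ some row $i$ is one of them. Let $i'$ be the row that has $v_w$ in the coordinate following $w$, and exchange the entries of rows $i$ and $i'$ in this coordinate.

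In both cases we break ties by taking the smallest index. The prefix $w$ is the unique terminal prefix of the new $i$-th row. Thus $\MM$ is determined by $\Phi(\MM)$, $i$ and $i'$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Adding to $X$ or $Y$ a coordinate on which $H$ does not depend changes neither the degrees nor the size of a largest matching. We may thus assume that $a=b$, and in case (ii) that $a=b=2$. Let $c$ be the constant of Lemma~\ref{sides}. Define $\lambda_0$ by $2e^{-\lambda_0/2}=c/4$, and put $C_0=11\lambda_0^{3/2}$. We prove (i) with the constant $C_0$ for $n\ge n_0$. Then $C=\max\{C_0,n_0^{3/2}\}$ works for all $n$, since $\sigma(H)\ge2$ forces $H$ to be complete.

Suppose that $H$ has no perfect matching and that
\begin{equation}\label{ore}
d(x)+d(y)\ge1+\eps\qquad\text{for all }(x,y)\notin H.
\end{equation}
Here $\eps=C_0n^{-3/2}$ in case (i). In case (ii) we take $\eps=n^{-2}$, as all degrees are multiples of $n^{-2}$.

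Let $\MM,\MM'$ be independent random perfect matchings of $X,Y$, and let $\Gamma$ be the bipartite graph that $H$ induces between their rows. A perfect matching of $\Gamma$ is a perfect matching of $H$, so $\Gamma$ never has one. We use Hall's theorem in the following form. If a bipartite graph with two sides of size $N$ has no perfect matching, then it has an \emph{obstacle}: nonempty sets $A,B$ on opposite sides with $|A|+|B|=N+1$ and no edges between them. Both $|A|$ and $|B|$ then exceed the minimum degree.

We refer to the elements of $X$ and $Y$ as \emph{points}. Put $L=n^{1/10}$.

\subsection{Points of small degree}

\begin{prop}\label{mindeg}
Every point has degree greater than $L/n$.
\end{prop}

\begin{proof}
Suppose that the smallest degree is $t/n$ with $t\le L$, and that it is attained at $x_0\in X$, say. Let $X_0\subset X$ and $Y_0\subset Y$ consist of the points of degree at most $n^{-1/2}$. By \eqref{ore}, we have $X_0\times Y_0\subset H$.

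Also by \eqref{ore}, every $y\notin N(x_0)$ has $d(y)\ge1-t/n$. So the non-edges in $X\times(Y\setminus N(x_0))$ have measure at most $t/n$. A point $x$ is non-adjacent to a subset of $Y\setminus N(x_0)$ of measure at least $1-t/n-d(x)$. It follows that
$$n\mu(X_0)\le\frac t{1-2n^{-1/2}}=t+o(1),\qquad n\mu(Y_0)\le t,$$
and that on each side the points of degree at most $2/3$ have measure at most $4t/n$. From now on we use only these symmetric conclusions, with $t+o(1)$ in both bounds. So we may assume that $\mu(X_0)\ge\mu(Y_0)$.

Let $m$ be an integer nearest to $n\mu(X_0)$. Apply Lemma~\ref{rare} with all sets equal to $X_0$. With probability at least $n^{-3m-3}$, exactly $m$ rows $x_1,\ldots,x_m$ of $\MM$ lie in $X_0$. Given such an $\MM$, apply the lemma to $\MM'$ with $G=Y_0$ and $N_j=N(x_j)$. This is allowed because $n\mu(Y_0)\le m+\frac12$ and $n\mu(N_j)\ge t\ge m-\frac23$. Altogether, with probability at least $n^{-6m-6}\ge\exp(-n^{1/9})$, the graph $\Gamma$ has a matching of size $m$ that covers all rows in $X_0\cup Y_0$.

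By \eqref{tail}, the following hold with probability at least $1-\exp(-n^{1/5})$:
\begin{itemize}
\item at most $n^{1/4}$ rows on each side have degree at most $2/3$ in $H$;
\item every row outside $X_0\cup Y_0$ has at least $\sqrt n/2$ neighbours in $\Gamma$;
\item every row of degree greater than $2/3$ in $H$ has at least $3n/5$ neighbours in $\Gamma$.
\end{itemize}
Choose $\MM,\MM'$ for which both events occur. Extend the matching of size $m$ greedily to cover all rows of degree at most $2/3$, using at most $3n^{1/4}$ edges in total. What remains of $\Gamma$ has minimum degree at least $n/2$, and therefore has a perfect matching. This is a contradiction.
\end{proof}

\subsection{Two blocks}

Put $\delta=n^{-1/40}$. A quantity is \emph{negligible} if it is $O(n^{-K})$ for every fixed $K$, uniformly in $H$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We say that $\MM$ \emph{estimates} a function $\varphi\colon X\to[0,1]$ if
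$$\Big|\frac1n\sum_{x\in\MM}\varphi(x)-\E\varphi\Big|\le\delta\max\{\E\varphi,L/n\}.$$
We use the same term for $\MM'$, and for sets via their indicators. By \eqref{tail}, a fixed function fails to be estimated with probability at most $2\exp(-n^{1/20}/6)$, which is negligible.

Given partitions $X=X_+\cup X_-$ and $Y=Y_+\cup Y_-$, put
$$u=n\big(\mu(X_+)-\mu(Y_+)\big).$$
Call the edges of $H$ in $X_+\times Y_-$ \emph{forward}. For a point $z$, let $\omega(z)$ be the measure of the set of points joined to $z$ by forward edges.

\begin{prop}\label{blocks}
Possibly after interchanging $X$ and $Y$, there are such partitions and a number $p\in[L/(2n),0.51]$ with the following properties.
\begin{enumerate}
\item[(a)] Both $\mu(X_+)$ and $\mu(Y_+)$ are $p+O(\delta p)$.
\item[(b)] The non-edges have measure $O(\delta p^2)$ in $X_+\times Y_+$ and $O(\delta p)$ in $X_-\times Y_-$.
\item[(c)] The neighbours of any point in the class of the same sign have measure at least $p/20$.
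\item[(d)] Either $u=0$, or $u>0$ and $\omega(z)<p/10$ for all $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\bar N(y)=X\setminus N(y)$. Choose $\MM,\MM'$ so that the following statements hold, together with those obtained by interchanging the two sides:
\begin{itemize}
\item $\MM'$ estimates $N(x)\cup N(x')$ for all $x,x'\in\MM$;
\item for each $y\in\MM'$, the matching $\MM$ estimates $\bar N(y)$, and it estimates $\bar N(y)\cap N(y')$ for all $y'\in Y$ outside a set of measure $n^{-2}$.
\end{itemize}
They hold w.o.p., by the independence of $\MM,\MM'$, the union bound and Markov's inequality.

Take an obstacle $A\subset\MM$, $B\subset\MM'$ in $\Gamma$. By symmetry, assume that $|A|\le|B|$, and put $p=|A|/n$. Fix $x\in A$ and $y\in B$, and put $P=\bar N(y)$ and $Q=N(x)$. For $x'\in A$, the set $Q\cup N(x')$ has fewer than $pn$ rows of $\MM'$. Together with Proposition~\ref{mindeg}, this gives
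$$(1-\delta)L/n\le(1-\delta)\,\mu(Q\cup N(x'))\le p.$$
Since $A\subset P$, we have $\mu(P)\ge p-O(\delta p)$. On the other hand, $\mu(P)\le d(x')$ by \eqref{ore}. Consequently,
$$\mu(P),\,\mu(Q)=p+O(\delta p),\qquad\mu(Q\triangle N(x'))=O(\delta p)\ \text{ for all }x'\in A,$$
and $|(\MM\cap P)\setminus A|=O(\delta pn)$. Thus, for all $y'$ outside a set of measure $n^{-2}$,
$$\mu(P\cap N(y'))=|A\cap N(y')|/n+O(\delta p).$$
Integrating this over $Q$ and over its complement $Q^c$, we obtain
\begin{equation}\label{rect}
\mu(H\cap(P\times Q))=p^2+O(\delta p^2),\qquad\mu(H\cap(P\times Q^c))=O(\delta p).
\end{equation}
Every $y'\in Q^c$ is non-adjacent to $x$, so $1-d(y')\le\mu(Q)$ by \eqref{ore}. Hence the non-edges in $X\times Q^c$ have measure at most $\mu(Q)\mu(Q^c)$. By \eqref{rect}, all but $O(\delta p)$ of this amount is taken up by $P\times Q^c$. So (a) and (b) hold for $X_+=P$ and $Y_+=Q$.

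Next, we check that all degrees are at least $p/3$. By \eqref{rect}, all but an $O(\delta)$ proportion of $Q^c$ has degree at most $1-p/2$, and all but an $O(\delta)$ proportion of $P$ has degree at most $2/3$. By \eqref{ore}, a point of degree less than $p/3$ is adjacent to all of these points on the opposite side. Its degree is then at least $p/2$, which is absurd.

Now change the sign of every point whose neighbours of its own sign have measure less than $p/8$. Such a point has neighbours of the other sign of measure more than $p/8$. By (b), the points that change sign have measure $O(\delta p)$. So (a) and (b) persist, and (c) holds with $p/8-O(\delta p)$ in place of $p/20$. These properties are symmetric in $X$ and $Y$, and we may assume that $u\ge0$.

While $u>0$ and some point $z\in X_+\cup Y_-$ has $\omega(z)\ge p/10$, change the sign of $z$. Each change lowers $u$ by $n^{1-a}$, and $u$ is a multiple of this number. The process therefore stops with (d). It moves points of total measure $O(\delta p)$, each at most once, so (a), (b) and (c) hold at the end.
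\end{proof}

Fix these partitions, and put
$$\Delta=|\MM\cap X_+|-|\MM'\cap Y_+|,$$
so that $\E\Delta=u$. Let $\nu$ be the largest number of pairwise disjoint forward edges in $\Gamma$.

\begin{prop}\label{hall}
W.o.p.\ the following holds. If $\Delta\ge0$ and we delete any $\Delta$ rows of $\MM\cap X_+$ and any $\Delta$ rows of $\MM'\cap Y_-$, then the rest of $\Gamma$ has a perfect matching. In particular,
\begin{equation}\label{gap}
\Prb[0\le\Delta\le\nu]\ \text{ is negligible.}
\end{equation}
\end{prop}

\begin{proof}
W.o.p.\ each side has $pn+O(\delta pn)$ rows of sign $+$, and every row has at least $pn/25$ neighbours of its own sign in $\Gamma$. In particular, $\Delta=O(\delta pn)$.

For $x\in X$, let $\varphi(x)$ be the measure of its non-neighbours of the same sign. W.o.p.\ each $x\in\MM$ has at most $2n\varphi(x)+\delta L$ such non-neighbours in $\MM'$. The functions $\varphi\mathbf 1_{X_+}/\mu(Y_+)$ and $\varphi\mathbf 1_{X_-}$ take values in $[0,1]$ and have means $O(\delta p)$. W.o.p.\ $\MM$ estimates both. Then $\Gamma$ has $O(\delta p^2n^2)$ non-edges between rows of sign $+$, and $O(\delta pn^2)$ non-edges between rows of sign $-$.

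After the deletion, the rows of each sign span a balanced bipartite graph with minimum degree at least $pn/30$. An obstacle in the graph of sign $+$ would contain at least $(pn/30)^2$ non-edges. The graph of sign $-$ has sides of size at least $n/3$, so an obstacle there would contain at least $(pn/30)(n/6)$ non-edges. Neither is possible, and both graphs have perfect matchings.

If $0\le\Delta\le\nu$, we may delete the endpoints of $\Delta$ disjoint forward edges and obtain a perfect matching of $\Gamma$. This proves \eqref{gap}.
\end{proof}

\subsection{Balancing the blocks}

Put $\eps'=\eps+u/n$, and note that $\eps'=O(\delta p)$. For a non-edge $(x,y)\in X_+\times Y_-$ we have $d(x)\le\mu(Y_+)+\omega(x)$ and $d(y)\le\mu(X_-)+\omega(y)$. So \eqref{ore} gives
$$\omega(x)+\omega(y)\ge\eps'.$$
Suppose that more than half of $X_+$ and more than half of $Y_-$ have $\omega<\eps'/2$. Then all of these points of $X_+$ are adjacent to all of these points of $Y_-$. This gives $\omega(y)\ge\mu(X_+)/2>\eps'/2$ for the latter, a contradiction. Hence there is a set $K$, contained in $X_+$ or in $Y_-$, such that
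\begin{equation}\label{setK}
\mu(K)\ge p/3\qquad\text{and}\qquad\omega(z)\ge\eps'/2\ \text{ for all }z\in K.
\end{equation}

Put $\gamma=\min\{\Prb[\Delta\le-1],\Prb[\Delta\ge1]\}$. We bound $\gamma$ from below and then from above. First, we claim that
\begin{equation}\label{lower}
\gamma\ge c/2\ \text{ if }u<1/10,\qquad\gamma\ge n^{-3}\ \text{ if }u\ge1/10.
\end{equation}
By \eqref{gap}, w.o.p.\ $\Delta\ne0$. If $u<1/10$, then this implies $\Var\,\Delta\ge1/2$, and the claim follows from Lemma~\ref{sides}.

Let $u\ge1/10$. Since $\Delta\le n$, we have $\Prb[\Delta\ge1]\ge1/(10n)$. Let $e$ be the number of forward edges in $\Gamma$. By \eqref{setK},
$$\E e\ge n^2\cdot\frac p3\cdot\frac u{2n}=\frac{pnu}6.$$
Thus the variable $\Delta-8e/(pn)$ has nonpositive mean. It is at least $-n^2$, so it is less than $1$ with probability at least $1/(n^2+1)$. By Proposition~\ref{blocks}(d), w.o.p.\ every row lies in at most $pn/8$ forward edges of $\Gamma$, and then $\nu\ge8e/(pn)$ by K\"onig's theorem. Therefore $\Prb[\Delta\le\nu]\ge1/(2n^2)$. Together with \eqref{gap}, this gives $\Prb[\Delta\le-1]\ge n^{-3}$ and completes the proof of \eqref{lower}.

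We turn to the upper bound. For a forward edge $f=(x,y)$, write $\Prb_f$ for probability conditioned on $x$ and $y$ being the first rows of $\MM$ and $\MM'$. Call $f$ \emph{high} if $\Prb_f[\Delta\le1]\le n^{-20}$, and \emph{low} if $\Prb_f[\Delta\ge0]\le n^{-20}$. A union bound over the $n^2$ pairs of rows gives
\begin{equation}\label{types}
\begin{split}
\Prb[\Gamma\text{ has a high edge and }\Delta\le1]&\le n^{-18},\\
\Prb[\Gamma\text{ has a low edge and }\Delta\ge0]&\le n^{-18}.
\end{split}
\end{equation}
Under $\Prb_f$, the other rows form independent random perfect matchings of copies of $[n-1]^a$ and $[n-1]^b$. If $f$ is neither high nor low, then Lemma~\ref{path} gives $\Prb_f[\Delta\in\{0,1\}]\ge n^{-42}$. On this event $0\le\Delta\le\nu$, because $f$ itself is a forward edge of $\Gamma$. By \eqref{gap}, the forward edges that are neither high nor low have negligible measure.

Recall that $\eps'\ge n^{-2}$. By Markov's inequality, for all but a negligible measure of points $z\in K$, these edges contribute at most $\eps'/10$ to $\omega(z)$. So we can choose one of the two types, high or low, and a set $K'\subset K$ with $\mu(K')\ge p/7$, such that the following holds. For each $z\in K'$, the set $U_z$ of points joined to $z$ by edges of the chosen type has measure at least $\eps'/5$.

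Suppose that every $U_z$, $z\in K'$, has an insertion map whose domain has probability at least $1-\beta$. Assume first that $K'\subset X_+$. By \eqref{miss}, w.o.p.\ $\MM$ has a row in $K'$. Let $z$ be the first such row, and apply the insertion map of $U_z$ to $\MM'$. This defines a map on pairs $(\MM,\MM')$. Its domain has probability at least $1-\beta-n^{-16}$, and every pair has at most $n^2$ preimages. The new graph $\Gamma$ has an edge of the chosen type. At most two rows of $\MM'$ have changed, and if any have, then one of the new rows lies in $Y_-$. Hence
\begin{equation}\label{change}
-1\le\Delta_{\rm new}-\Delta\le2.
\end{equation}
If $K'\subset Y_-$, we instead pick $z$ in $\MM'$ and insert a member of $U_z\subset X_+$ into $\MM$. Again \eqref{change} holds.

If the chosen type is high, then pairs with $\Delta\le-1$ are mapped into the first event in \eqref{types}. If it is low, then pairs with $\Delta\ge1$ are mapped into the second. In either case,
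\begin{equation}\label{upper}
\gamma\le\beta+n^{-16}+n^2\cdot n^{-18}=\beta+2n^{-16}.
\end{equation}

It remains to read off $\beta$ from Lemma~\ref{insert}. In case (ii) we may take $\beta=0$. In case (i) with $u<1/10$, we have $\eps'/5\ge C_0n^{-3/2}/5>2(\lambda_0/n)^{3/2}$, so we may take $\beta=c/4$. In case (i) with $u\ge1/10$, we have $\eps'/5\ge1/(50n)$, so we may use $\lambda=n^{1/4}$, and $\beta$ is negligible. Each time, \eqref{upper} contradicts \eqref{lower}. This completes the proof of Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

Since we can interchange the sides and add coordinates on which $H$ does not depend, it is enough to treat $a=1$, $b=3$. Let $t_1,t_2,t_3$ be positive integers with elementary symmetric functions $e_1,e_2,e_3$, where $e_1\le n$. Put $s=e_1-1$. For $y=(y_1,y_2,y_3)\in[n]^3$, let $w(y)$ be the number of indices $i$ with $y_i\le t_i$. Define
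$$H=\big\{(x,y):\ x\le s,\ w(y)\in\{1,3\}\big\}\cup\big\{(x,y):\ x>s,\ w(y)\ne1\big\}.$$

In a perfect matching, the values $w(y)$ add up to $e_1=s+1$. Each of the $s$ edges with $x\le s$ contributes at least $1$, which leaves exactly one more unit. It would produce either an edge with $x\le s$ and $w(y)=2$, or an edge with $x>s$ and $w(y)=1$. There are no such edges, so $H$ has no perfect matching.

Let $P_j$ be the proportion of $y$ with $w(y)=j$. Then
$$n^3P_1=e_1n^2-2e_2n+3e_3,\qquad n^3P_3=e_3.$$
A non-edge with $x\le s$ has $d(x)=P_1+P_3$ and $d(y)=1-s/n$. A non-edge with $x>s$ has $d(x)=1-P_1$ and $d(y)=s/n$. Writing $T=n(2e_2-n)$, we obtain
\begin{equation}\label{example}
\sigma(H)=1+n^{-3}\min\{4e_3-T,\ T-3e_3\}.
\end{equation}
For $n=15$ and $(t_1,t_2,t_3)=(1,2,2)$ we have $e_2=8$, $e_3=4$ and $T=15$. Thus $\sigma(H)=1+15^{-3}>1$.

For large $n$, let $t$ be the least positive integer with $6t^2\ge n+t$, so that $t\le6t^2-n<13t$. Let $j\ge0$ be the largest integer with $6t^2-2j^2-n\ge7t/12$. Then $j=O(\sqrt t)$. Take $(t_1,t_2,t_3)=(t-j,t,t+j)$. We have $e_2=3t^2-j^2$, and so $2e_2-n=7t/12+O(\sqrt t)$. Since $n=(6+o(1))t^2$, it follows that $T=(7/2+o(1))t^3$, while $e_3=(1+o(1))t^3$. By \eqref{example},
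$$\sigma(H)-1=\Big(\frac12+o(1)\Big)(6n)^{-3/2}>\frac1{30}\,n^{-3/2}.$$

\section{Discussion}

The fractional theorem of \cite{AGS} needs only $\sigma(H)\ge1$. Under this assumption, the integral statement can fail by just one edge.

\begin{prop}
If $n$ is larger than an absolute constant and $\sigma(H)\ge1$, then $H$ has a matching of size $n-1$.
\end{prop}

\begin{proof}
We may assume that $H$ has no perfect matching. Everything in Section~\ref{sec3} up to and including \eqref{lower} is valid for $\eps=0$. By \eqref{lower} and Lemma~\ref{path}, $\Delta\in\{0,1\}$ with probability at least $n^{-8}$. Proposition~\ref{hall} now gives the required matching.
\end{proof}

The examples of Section~\ref{sec4} have points of degree $O(n^{-1/2})$ on both sides. They therefore do not contradict the weaker conjecture of \cite{AGS}, in which all degrees are at least $1/2$.

Our argument says nothing about Conjecture~\ref{conj1} for $\max\{a,b\}\le2$ and small $n$. It also leaves the constant in Theorem~\ref{thm1}(i) undetermined.

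\begin{prob}
Let $\eps(n)$ be the supremum of $\sigma(H)-1$ over all $a,b$ and all families $H\subset[n]^{a+b}$ with no perfect matching. Does $n^{3/2}\eps(n)$ converge, and if so, to what limit?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AGS} R. Aharoni, A. Georgakopoulos and P. Spr\"ussel, \emph{Perfect matchings in $r$-partite $r$-graphs}, European J. Combin. 30 (2009), 39--42.

\bibitem{BPR} J. Balogh, C. Palmer and G. Raeisi, \emph{Matchings in hypergraphs via Ore-degree conditions}, arXiv:2603.06415.

\bibitem{CLL} E. Carlen, E. H. Lieb and M. Loss, \emph{An inequality of Hadamard type for permanents}, Methods Appl. Anal. 13 (2006), 1--17.

\bibitem{E} S. Eberhard, \emph{Product mixing in the alternating group}, Discrete Analysis (2016), arXiv:1512.03517.

\bibitem{FK} P. Frankl and A. Kupavskii, \emph{The Erd\H os Matching Conjecture and concentration inequalities}, J. Combin. Theory Ser. B 157 (2022), 366--400.

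\bibitem{GKLY} M. Guo, T. Kan, H. Lu and F. Yuan, \emph{Ore-degree conditions for hypergraph matchings}, arXiv:2610.41787.

\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, \emph{Perfect matching in $k$-partite $k$-uniform hypergraphs}, arXiv:2609.37290.

\bibitem{KK} S. Kiselev and A. Kupavskii, \emph{Rainbow matchings in $k$-partite hypergraphs}, Bull. London Math. Soc. 53 (2021), 360--369.

\bibitem{KO} D. K\"uhn and D. Osthus, \emph{Matchings in hypergraphs of large minimum degree}, J. Graph Theory 51 (2006), 269--280.

\bibitem{LWY} H. Lu, Y. Wang and X. Yu, \emph{Minimum codegree condition for perfect matchings in $k$-partite $k$-graphs}, J. Graph Theory 92 (2019), 207--229.

\bibitem{P} O. Pikhurko, \emph{Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree}, Graphs Combin. 24 (2008), 391--404.

\bibitem{S} M. Stein, \emph{Large sample properties of simulations using Latin hypercube sampling}, Technometrics 29 (1987), 143--151.

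\bibitem{WX} L. Wei and K. Xu, \emph{Ore-degree conditions for matchings in uniform hypergraphs}, arXiv:2611.09064.

\end{thebibliography}

\end{document}
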